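\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Anisotropic curvature flow of surface clusters:\\ a sharp condition for short-time existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study three hypersurfaces in $\R^n$, $n\ge3$, which share their boundary and move by anisotropic mean curvature, subject to the Herring condition. We prove that solvability is decided by the sign of an explicit quantity defined on the junction: if it is positive there is a unique solution, and if it is negative generic initial data admit no classical solution on any time interval. In $\R^3$ nonexistence occurs for $C^\infty$ data and a single smooth elliptic norm.
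\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the gradient flow of the anisotropic area of three hypersurfaces in $\R^n$ with a common boundary. For $n=3$ this is the classical model for grain boundaries whose energy depends on their inclination. Each surface moves by its anisotropic mean curvature, and along the junction the forces satisfy the balance law of Herring \cite{Her,HC}. We ask whether this problem has a classical solution for a short time.

The answer is known to be positive in two cases. For isotropic energies it is due to Bronsard and Reitich \cite{BR} in the plane, and to Freire \cite{Fr} and Depner, Garcke and Kohsaka \cite{DGK} in higher dimensions (see also \cite{SW,HL}). For smooth elliptic anisotropies in the plane it is due to Kr\"oner, Novaga and Pozzi \cite{KNP}. Anisotropic clusters of surfaces have been computed numerically \cite{BGN}, but to our knowledge the existence of classical solutions has remained open. Both anisotropy and higher dimensions are listed as largely unexplored directions in the survey \cite{MNPS}.

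Our main result, Theorem \ref{main}, says that the answer is in general negative, and locates the threshold. We describe it for $n=3$. At a point of the junction let $\nu^i$ be the three normals, $\xi^i$ the corresponding Cahn--Hoffman vectors, and $K_i$ the Gauss curvature of the $i$-th Wulff shape at $\xi^i$. If the initial cluster satisfies
\begin{equation}\label{crit3}
|\xi^1+\xi^2+\xi^3|^2<\sum_{i<j}\frac{|\nu^i\wedge\nu^j|^2}{\sqrt{K_iK_j}}
\end{equation}
along the junction, then a unique solution exists. Among the smooth admissible clusters for which the opposite strict inequality holds at some point, those from which a classical solution starts form a meagre set. The second case already occurs when all three surfaces carry the same smooth elliptic norm with cubic symmetry. An analogous dichotomy holds in every dimension $n\ge3$, for initial data of class $C^{2,\alpha}$.

We start from the idea behind the integral estimates of \cite[Section 5]{KNP}, which in the isotropic case goes back to \cite{MNT}. One differentiates the Herring condition, rotates it by $\pi/2$, and multiplies it by the common velocity at the junction. In the plane the boundary terms of highest order then cancel. In space the Herring condition only says that $\xi^1+\xi^2+\xi^3$ is \emph{tangent} to the junction, and the same computation leaves a remainder. This remainder has no sign and scales like the Dirichlet integral. When it prevails, helical perturbations of the junction with wave number $k$ grow like $e^{ck^2t}$.

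To pass from this linear instability to nonexistence, we blow up the difference of two hypothetical solutions. For smooth data this requires a Schauder estimate for a problem which is ill posed. We show that in $\R^3$ such an estimate does hold, away from the final time.

Several ingredients have precedents. The instability is of the same nature as the failure of the complementing condition in elasticity \cite{BM,SS}. That growing modes obstruct solvability is the theme of the Lax--Mizohata theorem and its nonlinear versions (see \cite{Me}). The Schauder estimate is obtained by Simon's scaling method \cite{Si}, and the choice of the blow-up scale is a familiar device in regularity theory (see for instance \cite{Se}). The existence proof follows the scheme of \cite{BR,KNP}, with a local variant of the parametrization in \cite{DGK}. A different, static question, the compatibility of the Herring conditions at quadruple points, is discussed in \cite{HBRK}.

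We leave open the case of equality in \eqref{crit3}, and nonexistence for $C^\infty$ data when $n\ge4$. It would also be interesting to know how weak solutions behave when no classical solution exists.

\smallskip

Section \ref{sec:not} sets up the problem and the stability condition. In Section \ref{sec:ste} we solve the flow in a special parametrization, and in Section \ref{sec:max} we deduce existence and uniqueness of a maximal stable solution. Section \ref{sec:int} contains the integral identity, the nonexistence argument and the main theorem. Unstable clusters are constructed in the Appendix.

\section{Notation and preliminary definitions}\label{sec:not}

Throughout, $n\ge3$ and $\alpha\in(0,1)$. For $j=0,1,2$ we write $\CC^{j+\alpha}$ for the parabolic H\"older space $C^{\frac{j+\alpha}2,j+\alpha}$ of \cite{Sol}, with norm $\|\cdot\|_{j+\alpha}$ and seminorm of top order $[\,\cdot\,]_{j+\alpha}$. If $h$ is defined for $0\le t\le T\le1$ and vanishes at $t=0$, then
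\begin{equation}\label{small}
\|h\|_{j+\alpha}\le CT^\theta\|h\|_{j+1+\alpha},\qquad j=0,1,\qquad \theta=\tfrac12\min\{\alpha,1-\alpha\}.
\end{equation}

\subsection{Anisotropies and clusters}

\begin{defi}
An \emph{anisotropy} is a positively one-homogeneous function $\varphi:\R^n\to[0,\infty)$, smooth and positive away from the origin, such that $D^2\varphi(\nu)$ is positive definite on $\nu^\perp$ for every unit vector $\nu$. Its \emph{Wulff shape} is the convex body bounded by $D\varphi(S^{n-1})$.
\end{defi}

Thus $\varphi$ plays the role of the polar norm $\varphi^\circ$ in \cite{KNP}. By homogeneity, $D\varphi(\nu)\cdot\nu=\varphi(\nu)$ and $D^2\varphi(\nu)\nu=0$. We fix three anisotropies $\varphi_i$ and three smooth \emph{mobilities} $\beta_i:S^{n-1}\to(0,\infty)$. We also fix compact oriented $(n-1)$-manifolds $\Sigma^1,\Sigma^2,\Sigma^3$ with the same oriented boundary $\Gamma\ne\emptyset$.

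\begin{defi}
A \emph{cluster} is a triple $X=(X^1,X^2,X^3)$ of $C^1$ immersions $X^i:\Sigma^i\to\R^n$ which agree on $\Gamma$, and whose three tangent spaces do not all coincide at any point of $\Gamma$.
\end{defi}

A \emph{reparametrization} is a triple of orientation preserving diffeomorphisms of the $\Sigma^i$ which agree on $\Gamma$. We identify tangent spaces with their images in $\R^n$. At a point of $\Gamma$ let $N$ be the plane normal to the junction, $\Pi$ the orthogonal projection onto $N$, and $R$ the rotation of $N$ by $\pi/2$. Let $e^i\in N$ be the inner unit conormal of $X^i$. The unit normals $\nu^i$ are oriented so that $\nu^i=Re^i$ on $\Gamma$; there they span $N$. We set
\[
\xi^i=D\varphi_i(\nu^i),\qquad A_i=D^2\varphi_i(\nu^i),\qquad \kappa^i=-\dive\xi^i,\qquad \zeta=\xi^1+\xi^2+\xi^3\quad\text{on }\Gamma,
\]
where $\dive$ is the tangential divergence. The first variation of the energy $\sum_i\int\varphi_i(\nu^i)$ in a direction $Y$ is
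\begin{equation}\label{first}
-\sum_i\int_{\Sigma^i}\kappa^i\,\nu^i\cdot Y+\int_\Gamma R\,\Pi\zeta\cdot Y .
\end{equation}
Indeed, the $i$-th surface contributes the boundary term $(\xi^i\cdot e^i)\nu^i-\varphi_i(\nu^i)e^i=R\,\Pi\xi^i$.

\subsection{The geometric problem}

\begin{defi}\label{def:adm}
A cluster of class $C^{2,\alpha}$ is \emph{admissible} if at every point of $\Gamma$ it satisfies the Herring condition
\begin{equation}\label{HC}
\Pi\zeta=0,
\end{equation}
and there is a vector $V\in N$ with $V\cdot\nu^i=\beta_i(\nu^i)\kappa^i$ for $i=1,2,3$.
\end{defi}

\begin{defi}\label{def:sol}
A \emph{geometric solution} on $[0,T]$ with initial datum $X_0$ is a family of clusters $X(t)$ of class $\CC^{2+\alpha}$, with $X(0)=X_0$, which satisfies \eqref{HC} and
\begin{equation}\label{flow}
X^i_t\cdot\nu^i=\beta_i(\nu^i)\,\kappa^i\qquad\text{on }\Sigma^i\times[0,T],\quad i=1,2,3.
\end{equation}
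\end{defi}

Every time slice of a geometric solution is admissible, with $V=\Pi X_t$. Nothing is gained by prescribing $X(0)$ only up to a $C^{2,\alpha}$ reparametrization, since one can compose with its inverse.

\subsection{Stability of the triple junction}

Let $X$ satisfy \eqref{HC}, so that $\zeta$ is tangent to $\Gamma$. For $y\in\Gamma$ and $k\in T_y\Gamma$ we put
\begin{align}
\sigma_i(k)&=\sqrt{(A_ie^i\cdot e^i)(A_ik\cdot k)-(A_ie^i\cdot k)^2},\notag\\
\mathcal D(y,k)&=\sum_{i<j}\sigma_i(k)\,\sigma_j(k)\,|\nu^i\wedge\nu^j|^2-(\zeta\cdot k)^2 .\label{defD}
\end{align}
Note that $\sigma_i(k)>0$ for $k\neq0$.

\begin{defi}
Let $\mm(X)$ be the minimum of $\mathcal D(y,k)$ over $y\in\Gamma$ and $|k|=1$. We call $X$ \emph{stable} if $\mm(X)>0$ and \emph{unstable} if $\mm(X)<0$.
\end{defi}

The number $\mm(X)$ depends continuously on the first derivatives of $X$ along $\Gamma$, and does not involve the mobilities. If $n=3$ and $|k|=1$, then $\sigma_i(k)^2$ is the determinant of $A_i$ on $(\nu^i)^\perp$, which equals $1/K_i$. Hence stability is exactly \eqref{crit3}.

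\begin{rem}\rm
Let $\varphi_i=c_i|\cdot|$, where the constants $c_i$ satisfy the strict triangle inequalities. Then \eqref{HC} gives $\zeta=0$ and determines the angles, so $\mm$ is a positive constant. By compactness, if the $\varphi_i$ are close to these norms in $C^2(S^{n-1})$, then every admissible cluster is stable. Unstable clusters are given in Proposition \ref{example}.
\end{rem}

\section{Short-time existence for the Special Flow}\label{sec:ste}

We first remove the freedom of reparametrization. Identify a neighbourhood of $\Gamma$ in each $\Sigma^i$ with the collar $[0,3]\times\Gamma$, with variables $(s,y)$. A triple $u$ of functions $u^i:\Sigma^i\to\R$ is then a single $\R^3$-valued function on the collar.

\begin{defi}
A \emph{gauge} for a cluster $X_0$ consists of smooth families of planes $E_y\subset\R^3$, $y\in\Gamma$, and of linear maps $Z^i(x):\R^3\to\R^n$, $x\in\Sigma^i$, such that:
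\begin{enumerate}
\item[(a)] outside $\{s<1\}$ the vector $Z^iu$ depends only on $u^i$;
\item[(b)] on $\Gamma$ we have $Z^1u=Z^2u=Z^3u$ for all $u\in E$;
\item[(c)] the map $Ju:=(\nu^i\cdot Z^iu)_{i=1,2,3}$ is invertible at every point.
\end{enumerate}
\end{defi}

Outside the collar, (c) means that $Z^i$ is transversal to $X_0^i$. Gauges exist. If $X_0$ is smooth, let $E$ be the image of the injective map $N\ni Y\mapsto(\nu^i\cdot Y)_i$, and let $P:\R^3\to N$ be its left inverse vanishing on $E^\perp$. Extend $e^i$ to the collar as $\nabla s/|\nabla s|$, and put
\[
Z^iu=u^i\nu^i+\chi(s)\,(e^i\cdot Pu)\,e^i,
\]
where $\chi\in C_c^\infty([0,1))$ and $\chi(0)=1$. Then $J=\mathrm{Id}$, and $Z^iu=Pu$ on $\Gamma$ for $u\in E$. If $X_0$ is not smooth, we use the gauge of a smooth cluster close to it in $C^1$. A gauge for $X_0$ is also a gauge for all clusters which are close to $X_0$ in $C^1$.

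By (b) and (c), the plane $Z(E)$ is transversal to the junction. Hence the orthogonal projection of $N$ onto $Z(E)$ is an isomorphism. For $X=X_0+Zu$ with $u$ small in $C^1$, let
\[
F[u]=J^{-1}\big(\beta_i(\nu^i)\kappa^i\big)_i,\qquad G[u]=\text{the projection of $\Pi\zeta$ onto }Z(E),
\]
where all quantities, including $J$, are computed for $X$. If
\begin{equation}\label{SF}
u_t=F[u],\qquad u\in E\ \text{ and }\ G[u]=0\quad\text{on }\Gamma,
\end{equation}
then $X$ is a geometric solution. In analogy with \cite{KNP}, we call \eqref{SF} the \emph{Special Flow}. Here $F$ is a quasilinear operator of second order and $G$ is a nonlinear operator of first order.

\subsection{Linearized problem}

Fix a point of $\Gamma$. We identify the tangent half-space $\{se^i+y:\ s\ge0,\ y\in T\Gamma\}$ of each surface with $\HH=[0,\infty)\times\R^{n-2}$.

\begin{lemma}\label{lem:lin}
Linearize \eqref{SF} at a cluster satisfying \eqref{HC}, keep the principal part, and freeze the coefficients at a point of $\Gamma$. In the unknown $v=Ju$ the resulting problem is equivalent to
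\begin{equation}\label{model}
\left\{\begin{array}{ll}
v^i_t=\beta_i\dive(A_i\nabla v^i)&\text{in }\HH,\\[2pt]
v^i=\nu^i\cdot Y\ \text{ for some }Y(y,t)\in N&\text{on }\partial\HH,\\[2pt]
Bv:=-\sum_i(e^i\cdot A_i\nabla v^i)\,\nu^i-R\,\partial_\zeta Y=0&\text{on }\partial\HH,
\end{array}\right.
\end{equation}
where $\partial_\zeta=\zeta\cdot\nabla_y$. At an interior point one obtains the first line of \eqref{model}.
\end{lemma}

\begin{proof}
We omit terms of lower order. The variation $Z^iu$ has normal component $v^i$. Therefore $\delta\nu^i=-\nabla v^i$, $\delta\xi^i=-A_i\nabla v^i$ and $\delta\kappa^i=\dive(A_i\nabla v^i)$, which gives the first line.

If $u\in E$, the three variations have a common value $Y'$, and $v^i=\nu^i\cdot Y$ with $Y=\Pi Y'$. By counting dimensions, $J(E)$ is exactly the plane described by the second line.

The vector $\zeta$ is tangent to the junction, so $\zeta+\eps\,\partial_\zeta Y'$ is tangent to the junction displaced by $\eps Y'$. Hence $(\delta\Pi)\zeta=-\Pi\,\partial_\zeta Y'=-\partial_\zeta Y$. Since $A_i\nabla v^i$ is orthogonal to $\nu^i$, we get
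\[
\delta(\Pi\zeta)=-\partial_\zeta Y-\sum_i(e^i\cdot A_i\nabla v^i)\,e^i .
\]
This vector lies in $N$, so it vanishes if and only if $\delta G=0$. Applying $R$ gives $Bv$.
\end{proof}

The three equations in \eqref{model} are coupled only through the boundary. So it makes no difference that, on each surface, the collar variables and those of $\HH$ differ by a linear map fixing $\partial\HH$.

Let $k\in\R^{n-2}$ and $p\in\mathbb C$, with $\operatorname{Re}p\ge0$ and $(k,p)\ne0$. Put $a_i=A_ie^i\cdot e^i$ and
\[
\sigma_i(k,p)=\sqrt{\sigma_i(k)^2+a_ip/\beta_i},\qquad \gamma_i=\frac{\sigma_i(k,p)+\ii\,A_ie^i\cdot k}{a_i},
\]
where the root has positive real part. The solutions of the first two lines of \eqref{model} which have the form $e^{pt+\ii k\cdot y}h(s)$ and decay as $s\to\infty$ are the functions $e^{pt}z_{k,p,W}$, where
\begin{equation}\label{modes}
z^i_{k,p,W}=(\nu^i\cdot W)\,e^{\ii k\cdot y-\gamma_is},\qquad W\in N\otimes\mathbb C .
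\end{equation}
They satisfy $e^i\cdot A_i\nabla z^i=-\sigma_i(k,p)z^i$, and therefore
\begin{equation}\label{symbol}
Bz_{k,p,W}=e^{\ii k\cdot y}M(k,p)W,\qquad M(k,p)=\sum_i\sigma_i(k,p)\,\nu^i\otimes\nu^i-\ii\,(\zeta\cdot k)R .
\end{equation}
We drop the base point from the notation $\mathcal D(y,k)$.

\begin{lemma}\label{lem:symbol}
Let $\operatorname{Re}p\ge0$ and $(k,p)\ne0$.
\begin{enumerate}
\item[(i)] We have $\det M(k,0)=\mathcal D(k)$, and $M(k,p)$ is invertible whenever $\operatorname{Im}p\ne0$.
\item[(ii)] If $\mathcal D>0$ on the unit sphere, then $M(k,p)$ is always invertible.
\item[(iii)] If $\mathcal D(k_0)<0$, there are smooth functions $p(k)>0$ and $W(k)\neq0$, defined near $k_0$, with $M(k,p(k))W(k)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a symmetric $2\times2$ matrix $S$ we have $\det(S+cR)=\det S+c^2$. Hence
\[
\det M(k,p)=\sum_{i<j}\sigma_i(k,p)\sigma_j(k,p)|\nu^i\wedge\nu^j|^2-(\zeta\cdot k)^2 .
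\]
The matrix $\ii R$ is Hermitian, so
\[
\operatorname{Im}(\overline W\cdot MW)=\sum_i\operatorname{Im}\sigma_i(k,p)\,|\nu^i\cdot W|^2 .
\]
Each $\operatorname{Im}\sigma_i(k,p)$ has the sign of $\operatorname{Im}p$, and the $\nu^i$ span $N$. This proves (i).

For real $p>0$ the determinant has positive derivative in $p$ and tends to $+\infty$ with $p$. At $p=0$ it equals $\mathcal D(k)$. This gives (ii). In case (iii) it gives a simple zero $p(k)>0$, which is smooth in $k$. There $M$ has positive trace, hence rank one, and its kernel depends smoothly on $k$.
\end{proof}

We use the following theorem of Solonnikov \cite[Theorem 4.9]{Sol}. Consider a linear second order system, parabolic in the sense of Petrovskii, on a compact manifold with boundary. Suppose that its coefficients are in $\CC^\alpha$, and that the boundary operators have order $j\in\{0,1\}$ and coefficients in $\CC^{2-j+\alpha}$. Suppose also that the complementing condition holds: there are as many boundary conditions as unknowns, and the frozen homogeneous problems have no nonzero decaying solution $e^{pt+\ii k\cdot y}h(s)$ with $\operatorname{Re}p\ge0$, $(k,p)\neq0$. Then for compatible data there is a unique solution in $\CC^{2+\alpha}$, and the Schauder estimate holds. The constants are uniform under uniformly small changes of the principal coefficients, as long as the H\"older norms of all coefficients stay bounded.

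Let $X_0$ be admissible and stable, and let $\mathcal L$ and $\mathcal B$ be the linearizations of $F$ and $G$ at $u=0$. Consider
\begin{equation}\label{LP}
w_t-\mathcal Lw=f,\qquad w\in E\ \text{ and }\ \mathcal Bw=g\quad\text{on }\Gamma,\qquad w(0)=0,
\end{equation}
with the compatibility conditions $f(0)\in E$ and $g(0)=0$ on $\Gamma$.

By Lemmas \ref{lem:lin} and \ref{lem:symbol}(ii), Solonnikov's theorem applies to this system on the collar, with Dirichlet conditions at $s=3$. It also applies to the three scalar Dirichlet problems on $\Sigma^i\setminus\{s<1\}$. We patch these problems with cutoff functions which vary only in $\{1<s<3\}$. The commutators have order one, so by \eqref{small} they are $O(T^\theta)$ and can be absorbed. Thus for small $T$ problem \eqref{LP} has a unique solution, and
\begin{equation}\label{schauder}
\|w\|_{2+\alpha}\le C_0\big(\|f\|_\alpha+\|g\|_{1+\alpha}\big)
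\end{equation}
with $C_0$ independent of $T$.

\subsection{Fixed point argument}

Let $\mathcal X$ be the set of $u\in\CC^{2+\alpha}$ on $[0,T]$ with $u(0)=0$, $u\in E$ on $\Gamma$, and $\|u\|_{2+\alpha}\le\Lambda$. Here $\Lambda\ge 2C_0\|F[0]\|_\alpha$ is arbitrary. For small $T$ the elements of $\mathcal X$ are small in $C^1$. For $u\in\mathcal X$ let $\mathcal Ru$ be the solution of \eqref{LP} with
\[
f=F[u]-\mathcal Lu,\qquad g=\mathcal Bu-G[u].
\]

These data are compatible. First, $g(0)=0$ by \eqref{HC}. Next, let $V$ be as in Definition \ref{def:adm}. The triple $(\nu^i\cdot V)_i$ belongs to $J(E)$, so $f(0)=F[0]\in E$ on $\Gamma$.

Let $u,u'\in\mathcal X$ and $w=u-u'$. Since $F$ is quasilinear,
\begin{align*}
F[u]-F[u']-\mathcal Lw&=q_2\,D^2w+q_1\,(w,Dw),\\
G[u]-G[u']-\mathcal Bw&=q_0\,(w,Dw).
\end{align*}
Here $\|q_2\|_\alpha\le C(\Lambda)T^\theta$, $\|q_1\|_\alpha+\|q_0\|_{1+\alpha}\le C(\Lambda)$, and $q_0(0)=0$. We apply \eqref{small} and the product rule
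\[
\|qh\|_{1+\alpha}\le C\big(\|q\|_\alpha\|h\|_{1+\alpha}+\|q\|_{1+\alpha}\|h\|_\alpha\big).
\]
Together with \eqref{schauder} they give $\|\mathcal Ru-\mathcal Ru'\|_{2+\alpha}\le C(\Lambda)T^\theta\|w\|_{2+\alpha}$. Moreover $\|\mathcal R0\|_{2+\alpha}\le\Lambda/2$. For small $T$, therefore, $\mathcal R$ is a contraction of $\mathcal X$. Its fixed points are the solutions of \eqref{SF} in $\mathcal X$. Since $\Lambda$ can be taken as large as we like, we have proved the following result.

\begin{theo}\label{teo:STE}
Let $X_0$ be admissible and stable, and fix a gauge. Then \eqref{SF} has a solution $u\in\CC^{2+\alpha}$ with $u(0)=0$ on some interval $[0,T]$, and any two such solutions agree for small times. The time $T$ can be chosen uniformly for admissible data which are bounded in $C^{2,\alpha}$ and sufficiently close to $X_0$ in $C^1$.
\end{theo}

\section{Maximal solution for the geometric problem}\label{sec:max}

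The next lemma reduces any geometric solution to the Special Flow. It does not require stability.

\begin{lemma}\label{lem:rep}
Let $X_0$ be a $C^{2,\alpha}$ cluster with a gauge, and let $m>0$. There are $\eps,C>0$ with the following property. Let $X_1$ be a cluster and $X(t)$, $0\le t\le T\le1$, a family of clusters. Assume that all of them are $\eps$-close to $X_0$ in $C^1$, and that $\|X_1\|_{C^{2,\alpha}}\le m$ and $\|X\|_{2+\alpha}\le m$. Then there are reparametrizations $\Psi(t)$ of class $\CC^{2+\alpha}$ and a function $u$, small in $C^1$, such that
\begin{equation}\label{rep}
X^i(\Psi^i(x,t),t)=X^i_1(x)+Z^i(x)u(x,t),\qquad u\in E\ \text{ on }\Gamma,\qquad\|u\|_{2+\alpha}\le C .
\end{equation}
If $X(0)=X_1+Zu_0$ with $|u_0|\le\eps$, then $u(0)=u_0$.
\end{lemma}

\begin{proof}
Extend each $X^i$ across $\Gamma$ to a slightly larger manifold, with comparable norm. For $x$ in the collar, \eqref{rep} is a system of $3n$ equations in the $3(n-1)+3$ unknowns $\Psi^1,\Psi^2,\Psi^3,u$. When $X=X_1=X_0$ it is solved by $\Psi^i=x$, $u=0$, and its differential there is invertible by (c). Outside $\{s<1\}$ it splits into three systems of $n$ equations with the same property.

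The implicit function theorem gives a unique solution near $(x,x,x,0)$. Differentiating \eqref{rep} bounds it in $\CC^{2+\alpha}$. By interpolation, $u(t)$ is close to $0$ and $\Psi^i(t)$ is close to the identity in $C^1$.

For $x\in\Gamma$, the $n$ equations $X(y',t)=X_1(x)+Zu$ have a solution $(y',u)\in\Gamma\times E_x$ near $(x,0)$, because $Z(E)$ is transversal to the junction. By uniqueness this is the solution found above. Hence the maps $\Psi^i(t)$ preserve $\Gamma$ and agree there. Being close to the identity, they form a reparametrization. The last assertion also follows from uniqueness.
\end{proof}

If $X$ is a geometric solution, then the function $u$ in \eqref{rep} solves \eqref{SF}, with $X_1$ in place of $X_0$.

\begin{theo}\label{teo:GEO}
Let $X_0$ be admissible and stable. There is a maximal $T\in(0,\infty]$ such that a geometric solution with stable time slices exists on $[0,T)$. Every geometric solution starting from $X_0$ is a reparametrization of it on their common time interval. Near every $t_0\in(0,T)$ it has a parametrization of class $C^\infty$ up to the junction.
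\end{theo}

\begin{proof}
Existence for a short time follows from Theorem \ref{teo:STE} and the continuity of $\mm$.

By Lemma \ref{lem:rep} with $X_1=X_0$ and by Theorem \ref{teo:STE}, two solutions satisfy $X(t)=X'(t)\circ\Psi(t)$ for small $t$. Suppose that this holds on $[0,t_1)$, that both are defined at $t_1$, and that $X(t_1)$ is stable. Differentiating the identity bounds $\Psi$ and its inverse in $\CC^{2+\alpha}$. So the identity extends to $t_1$, and the argument can be restarted there. This proves uniqueness.

Overlapping solutions can be joined. Suppose that $X(t)=X'(t)\circ\Psi(t)$ on $[t_1,t_2]$ and that $X'$ lives longer. Take a smooth function $h$ with values in $[t_1,t_2]$ and $h(t)=t$ near $t_1$. Then $X'(t)\circ\Psi(h(t))$ continues $X|_{[0,t_1]}$. This yields the maximal solution.

For the regularity, fix a gauge for $X(t_0)$. Apply Lemma \ref{lem:rep} on an interval around $t_0$, with $X_1$ a smooth approximation of $X(t_0)$. Then \eqref{SF} has smooth nonlinearities. The difference quotients of $u$, in time and along $\Gamma$, solve linear systems which satisfy the complementing condition, by Lemmas \ref{lem:lin} and \ref{lem:symbol}(ii). The localized Schauder estimate shows that the corresponding derivatives of $u$ are in $\CC^{2+\alpha}$. The remaining derivatives are recovered from the equation. Iterating, and using interior estimates away from $\Gamma$, we obtain $u\in C^\infty$.
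\end{proof}

\begin{prop}\label{pro:max}
If $T<\infty$, there is no sequence $t_j\to T$ such that reparametrizations of $X(t_j)$ are bounded in $C^{2,\alpha}$ and converge in $C^1$ to a stable cluster.
\end{prop}

\begin{proof}
The convergence would hold in $C^2$, so the limit would be admissible. By Theorem \ref{teo:STE} the solutions starting from $X(t_j)$ would exist, and remain stable, for a time independent of $j$. Joining one of them to $X$ contradicts the maximality of $T$.
\end{proof}

\section{Integral estimates and main result}\label{sec:int}

\subsection{The boundary term}

We return to the frozen problem \eqref{model}. Its last line is the Herring condition, differentiated and rotated by $\pi/2$. Following \cite{KNP}, we multiply it by a displacement common to the three surfaces.

\begin{lemma}\label{lem:green}
Let $v,z$ be triples of $C^2$ functions on $\HH$, with $v^i=\nu^i\cdot Y$ and $z^i=\nu^i\cdot W$ on $\partial\HH$. Suppose that $v$ grows at most polynomially and $z$ decays rapidly, together with their derivatives. Then
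\[
\sum_i\int_\HH z^i\dive(A_i\nabla v^i)=-\mathcal Q(v,z)+\int_{\partial\HH}Bv\cdot W,
\]
where $\mathcal Q$ is the symmetric bilinear form
\begin{equation}\label{Q}
\mathcal Q(v,z)=\sum_i\int_\HH A_i\nabla v^i\cdot\nabla z^i-\int_{\partial\HH}W\cdot R\,\partial_\zeta Y .
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts produces the boundary integrand
\[
-\sum_i(e^i\cdot A_i\nabla v^i)\,\nu^i\cdot W=(Bv+R\,\partial_\zeta Y)\cdot W .
\]
The form $\mathcal Q$ is symmetric because $R$ and $\partial_\zeta$ are both antisymmetric.
\end{proof}

\begin{rem}\rm
For planar networks $\zeta=0$, and the last term of \eqref{Q} is absent. This is the cancellation used in \cite{KNP}.

By \eqref{first} and the proof of Lemma \ref{lem:lin}, $\mathcal Q(v,v)$ is the second variation of the energy at the flat cluster. Its infimum for given $Y$ is $\int\overline{\hat Y}\cdot M(k,0)\hat Y\,dk$, where $\hat Y$ is the unitary Fourier transform. The matrix $M(k,0)$ has positive trace and determinant $\mathcal D(k)$. So the second variation takes negative values exactly when $\mathcal D$ does. In particular, three half-planes in $\R^3$ which satisfy the Herring condition need not minimize the energy in any ball centred on the junction.
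\end{rem}

We call a solution of \eqref{model} \emph{tempered} if it is locally of class $\CC^{2+\alpha}$, and $v$, $Dv$, $D^2v$ grow at most polynomially in space and time. Let $v$ be tempered. Let $z$ satisfy the second line of \eqref{model} and the backward equations $z^i_t=-\beta_i\dive(A_i\nabla z^i)$, and let it decay rapidly with its derivatives. Lemma \ref{lem:green}, used also with the roles of $v$ and $z$ exchanged, gives
\begin{equation}\label{dual}
\frac d{dt}\sum_i\frac1{\beta_i}\int_\HH v^iz^i=-\int_{\partial\HH}Bz\cdot Y .
\end{equation}

Let $\HH_r=\{x\in\HH:|x|\le r\}$ and $Q_r=\HH_r\times[0,r^2]$.

\begin{lemma}\label{lem:psi}
Suppose that $\mathcal D(k_0)<0$ for some $k_0$. There is a smooth $\psi:\HH\to\R^3$, supported in the interior of $\HH_1$ and with $\sup|\psi|=1$, such that for all $c\neq0$ and $\rho>0$ problem \eqref{model} has no tempered solution on $\HH\times[0,\infty)$ with initial value $c\,\psi(\rho\,\cdot)$.
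\end{lemma}

\begin{proof}
Take $p(k)$ and $W(k)$ from Lemma \ref{lem:symbol}(iii), and a smooth function $\chi\ge0$, $\chi\not\equiv0$, supported near $k_0$. Set
\[
z(\cdot,t)=\int\chi(k)\,e^{-p(k)t}\,z_{k,p(k),W(k)}\,dk .
\]
This function solves the backward equations, and $Bz=0$. It decays rapidly on $\HH\times[0,\infty)$. Indeed, $p$ and $\operatorname{Re}\gamma_i$ have positive lower bounds on the support of $\chi$, and the decay in $y$ follows by integrating by parts in $k$. By \eqref{dual}, every tempered solution satisfies
\[
\sum_i\frac1{\beta_i}\int_\HH v^i(\cdot,0)\,z^i(\cdot,0)=0 .
\]
If the support of $\chi$ is small, then $z(0,0)\neq0$. So we can choose $\psi$ violating this identity. The case of general $c$ and $\rho$ follows by linearity and parabolic scaling.
\end{proof}

\subsection{An estimate for unstable junctions in $\R^3$}

In this subsection $n=3$ and $\mathcal D(k_0)<0$. Since $k$ ranges over a line and $\mathcal D$ is even and homogeneous, $\mathcal D(k)\ne0$ for all $k\neq0$. By Lemma \ref{lem:symbol}(i),
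\begin{equation}\label{axis}
M(k,\ii\omega)\text{ is invertible for all real }(k,\omega)\neq0 .
\end{equation}
This is the only place where the dimension is used.

\begin{lemma}\label{lem:liou}
Let $v$ be a tempered solution of \eqref{model}.
\begin{enumerate}
\item[(i)] If $v$ is defined on $\HH\times\R$ and $[v]_{2+\alpha}<\infty$, then $D^2v$ and $v_t$ are constant.
\item[(ii)] If $v$ is defined on $\HH\times[0,\infty)$ and $v(\cdot,0)=0$, then $v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii) we have $v_t(\cdot,0)=0$, and we extend $v$ by zero to a solution on $\HH\times\R$. In both cases, take $g\in C_c^\infty(\R^2\setminus\{0\};N\otimes\mathbb C)$ and set
\[
z(\cdot,t)=\iint e^{-\ii\omega t}\,z_{k,\ii\omega,W(k,\omega)}\,dk\,d\omega,\qquad W=M(k,\ii\omega)^{-1}g .
\]
By \eqref{axis}, this is a rapidly decaying solution of the backward equations. By \eqref{symbol}, $Bz=\iint e^{\ii(ky-\omega t)}g\,dk\,d\omega$. Integrating \eqref{dual} over $t\in\R$ gives $\iint Bz\cdot Y\,dy\,dt=0$. Hence the Fourier transform of $Y$ is supported at the origin, and $Y$ is a polynomial in $(y,t)$.

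In case (ii) it follows that $Y=0$. After a linear change of variables and an odd reflection, $v^i$ is an entire solution of the heat equation with polynomial growth. It is therefore a polynomial. It vanishes for $t<0$, so it is zero.

In case (i) we have $|v|\le C(1+|x|+|t|^{1/2})^{2+\alpha}$, so $Y$ has parabolic degree at most two. For a suitable constant $c_i$, the function $v^i-\nu^i\cdot Y-c_is^2$ solves the $i$-th equation and vanishes on $\partial\HH$. The same reflection shows that it is a polynomial, of parabolic degree at most two.
\end{proof}

\begin{lemma}\label{lem:local}
There are $\eta,C>0$ with the following property. Let $v\in\CC^{2+\alpha}(Q_2)$ satisfy the second line of \eqref{model}, together with
\[
v_t=\mathcal L'v\ \text{ in }Q_2,\qquad \mathcal B'v=0\ \text{ on }\{s=0\}.
\]
Here $\mathcal L'$ and $\mathcal B'$ are linear differential operators of orders two and one, with matrix coefficients. Assume that these are $\eta$-close to the coefficients of \eqref{model}, in $\CC^\alpha$ and in $\CC^{1+\alpha}$ respectively. Then
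\[
\|v\|_{2+\alpha;Q_1}\le C\Big(\sup_{Q_2}|v|+\|v(\cdot,0)\|_{C^{2,\alpha}(\HH_2)}\Big).
\]
\end{lemma}

Note that $Q_2$ extends further into the future than $Q_1$. Without this the growing modes would contradict the estimate.

\begin{proof}
\emph{Step 1.} Write $Lv=(\beta_i\dive(A_i\nabla v^i))_i$. We claim that
\begin{equation}\label{global}
[v]_{2+\alpha}\le C\big([v_t-Lv]_\alpha+[Bv]_{1+\alpha}\big)
\end{equation}
for every $v$ on $\HH\times\R$ which satisfies the second line of \eqref{model} and has $[v]_{2+\alpha}<\infty$. We argue by scaling, as in \cite{Si}, using that $[v]_{2+\alpha}$ is equivalent to $[D^2v]_\alpha+[v_t]_\alpha$.

If \eqref{global} fails, there are $v_j$ with $[v_j]_{2+\alpha}=1$ for which both seminorms on the right tend to zero. The inequality is invariant under parabolic dilations. So we may assume that the values of $(D^2v_j,\partial_tv_j)$ at two points of parabolic distance one differ by at least a fixed $c>0$.

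Suppose first that these points stay at bounded distance from $\partial\HH\times\R$. After a translation in $(y,t)$ they stay in a bounded set. Subtract from $v_j$ its Taylor polynomial of parabolic degree two at the origin. This preserves the second line of \eqref{model} and all the seminorms. Now $\partial_tv_j-Lv_j$ vanishes at the origin, and so do $Bv_j$ and $\partial_yBv_j$. Hence $\partial_tv_j-Lv_j$ and $Bv_j$ tend to zero locally uniformly. By the Arzel\`a--Ascoli theorem a subsequence converges to a tempered solution of \eqref{model}, with finite seminorm and with $(D^2v,v_t)$ not constant. This contradicts Lemma \ref{lem:liou}(i).

If the distance to the boundary tends to infinity, we centre at one of the two points instead. The limit then solves $v_t=Lv$ in the whole space, and contradicts the Liouville theorem for the heat equation. This proves \eqref{global}.

\emph{Step 2.} We extend $v$ to negative times. Let $h_0$ and $h_1$ be $v(\cdot,0)$ and $v_t(\cdot,0)$, multiplied by a cutoff function equal to one on $\HH_{3/2}$. By the equation,
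\[
\|h_0\|_{C^{2,\alpha}}+\|h_1\|_{C^{0,\alpha}}\le CI,\qquad I:=\|v(\cdot,0)\|_{C^{2,\alpha}(\HH_2)} .
\]
On $\partial\HH$ both functions take values in the plane $E'=\{(\nu^i\cdot Y)_i:Y\in N\}$. Solve
\[
h_\tau-\Delta h=-h_1-\Delta h_0,\qquad h(\cdot,0)=h_0 .
\]
For the component orthogonal to $E'$ we impose zero Dirichlet data, which are compatible. For the other components we extend $h_0,h_1$ to $\R^2$ and solve the Cauchy problem.

For $t<0$ put $v(\cdot,t)=h(\cdot,-t)$, and keep the coefficients equal to their values at $t=0$. On $\HH_{3/2}\times[-4,4]$ the extended function is of class $\CC^{2+\alpha}$ and satisfies the second line of \eqref{model}. Moreover
\[
\|v_t-\mathcal L'v\|_\alpha+\|\mathcal B'v\|_{1+\alpha}+\sup_{t\le0}|v|\le CI .
\]

\emph{Step 3.} For $1\le r\le3/2$ let $S(r)$ be the $\CC^{2+\alpha}$ norm of $v$ on $\HH_r\times[-r^2,r^2]$. Given $r<r'$, apply \eqref{global} to the product of $v$ and a scalar cutoff function between the two cylinders. Replacing $L,B$ by $\mathcal L',\mathcal B'$ costs $C\eta S(r')$ plus terms of lower order. Those terms, and the ones containing derivatives of the cutoff, are handled by interpolation. For small $\eta$ and some $q=q(\alpha)$ we obtain
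\[
S(r)\le\tfrac12S(r')+C(r'-r)^{-q}\Big(\sup_{Q_2}|v|+I\Big).
\]
Since $S$ is bounded, the usual iteration over radii gives the assertion.
\end{proof}

\subsection{Nonexistence}

Let $X_0$ be admissible and unstable, in any dimension $n\ge3$. Choose $y_0\in\Gamma$ at which $\mathcal D$ takes a negative value. Fix a gauge, and consider problem \eqref{model} frozen at $y_0$. We use coordinates $x=(s,y)$ on the collar, centred at $y_0$. As noted after Lemma \ref{lem:lin}, the preceding lemmas hold equally in these coordinates.

Choose a smooth invertible matrix $O(y)$, defined near $y_0$, with $O(y_0)=J(y_0)$ and $O(y)E_y=J(y_0)E_{y_0}$. With $\psi$ from Lemma \ref{lem:psi}, and for large $\lambda$, put
\[
u_0^\lambda(x)=\eps_\lambda\,O(y)^{-1}\psi(\lambda x),\qquad X_0^\lambda=X_0+Zu^\lambda_0 .
\]
The cluster $X_0^\lambda$ coincides with $X_0$ in a neighbourhood of $\Gamma$. So it is admissible and unstable.

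\begin{prop}\label{pro:non}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\eps_\lambda=\delta\lambda^{-2-\alpha}$ for some $\delta>0$;
\item[(b)] $n=3$ and $\eps_\lambda=\lambda^{-\ell}$ for some integer $\ell\ge3$.
\end{enumerate}
Then there is no $m$ such that $X_0$, and $X_0^\lambda$ for all large $\lambda$, are initial data of geometric solutions on $[0,1/m]$ with $\CC^{2+\alpha}$ norm at most $m$.
\end{prop}

\begin{proof}
Suppose that such an $m$ exists. For large $\lambda$, and on a time interval independent of $\lambda$, all these solutions stay close to $X_0$ in $C^1$. Lemma \ref{lem:rep}, with $X_1=X_0$, turns them into solutions $u$ and $u^\lambda$ of the same system \eqref{SF}. These are bounded in $\CC^{2+\alpha}$, and have initial values $0$ and $u_0^\lambda$.

Put $w^\lambda=O(u^\lambda-u)$ on a fixed small cylinder $Q_{r_0}$. It satisfies the second line of \eqref{model}, and $w^\lambda(x,0)=\eps_\lambda\psi(\lambda x)$. Integrating the derivatives of $F$ and $G$ along the segment from $u$ to $u^\lambda$, we find a homogeneous linear system
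\begin{equation}\label{diff}
w^\lambda_t=\mathcal L_\lambda w^\lambda,\qquad \mathcal B_\lambda w^\lambda=0\ \text{ on }\{s=0\}.
\end{equation}
Its coefficients are bounded in $\CC^\alpha$ and $\CC^{1+\alpha}$ respectively, uniformly in $\lambda$. At $(x,t)=(0,0)$ the functions $u,Du,u^\lambda,Du^\lambda$ vanish. By Lemma \ref{lem:lin}, the principal coefficients of \eqref{diff} at this point are those of \eqref{model}, once $\mathcal B_\lambda$ is composed with a fixed isomorphism.

Now rescale \eqref{diff} by $(x,t)\mapsto(r_\lambda x,r_\lambda^2t)$, for any $r_\lambda\to0$. The coefficients of lower order acquire a factor $r_\lambda$ or $r_\lambda^2$. So on every bounded cylinder all the coefficients converge to those of \eqref{model}, in $\CC^\alpha$ and $\CC^{1+\alpha}$ respectively.

\emph{Case (a).} Let $v^\lambda(x,t)=\eps_\lambda^{-1}w^\lambda(x/\lambda,t/\lambda^2)$. Then $[v^\lambda]_{2+\alpha}\le C/\delta$ and $v^\lambda(\cdot,0)=\psi$. Since $\psi$ vanishes near the origin, the equation gives $v^\lambda_t(0,0)=0$. A subsequence therefore converges to a tempered solution of \eqref{model} on $\HH\times[0,\infty)$ with initial value $\psi$. This contradicts Lemma \ref{lem:psi}.

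\emph{Case (b).} Here the a priori bound is far too weak to control $w^\lambda/\eps_\lambda$, and we have to select the scale. Let $\mu_\lambda(r)=\sup_{Q_r}|w^\lambda|$. Let $r_\lambda$ maximize $r^{-\ell-1}\mu_\lambda(r)$ over $[1/\lambda,r_0]$. Since $\mu_\lambda(1/\lambda)\ge\eps_\lambda$, we have
\begin{equation}\label{select}
r_\lambda^{-\ell-1}\mu_\lambda(r_\lambda)\ge\lambda^{\ell+1}\eps_\lambda=\lambda .
\end{equation}
As $\mu_\lambda$ is uniformly bounded, it follows that $r_\lambda\to0$. The functions
\[
v^\lambda(x,t)=\frac{w^\lambda(r_\lambda x,r_\lambda^2t)}{\mu_\lambda(r_\lambda)}
\]
satisfy
\[
\sup_{Q_1}|v^\lambda|=1,\qquad \sup_{Q_r}|v^\lambda|\le r^{\ell+1}\quad\text{for }1\le r\le r_0/r_\lambda .
\]
Their initial values are $c_\lambda\psi(\rho_\lambda\,\cdot)$, where $\rho_\lambda=\lambda r_\lambda\ge1$ and, by \eqref{select}, $0<c_\lambda\le\rho_\lambda^{-\ell-1}$. These initial values have $C^3$ norm at most $C/\rho_\lambda$. Along a subsequence they converge either to $0$, or to $c\,\psi(\rho\,\cdot)$ with $c>0$ and $\rho\ge1$.

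For every fixed $r\ge1$ and all large $\lambda$, Lemma \ref{lem:local} applies after rescaling $Q_{2r}$ to $Q_2$. It bounds $\|v^\lambda\|_{2+\alpha;Q_r}$ by a fixed polynomial in $r$. Hence a subsequence converges, locally uniformly together with $Dv^\lambda$, $D^2v^\lambda$ and $v^\lambda_t$, to a tempered solution $v$ of \eqref{model} on $\HH\times[0,\infty)$. We have $\sup_{Q_1}|v|=1$. So the initial value of $v$ is not $0$, by Lemma \ref{lem:liou}(ii). It is not $c\,\psi(\rho\,\cdot)$ either, by Lemma \ref{lem:psi}. This is a contradiction.
\end{proof}

\subsection{Main result}

Let $\mathcal U_\alpha$ be the set of unstable admissible clusters, with the $C^{2,\alpha}$ topology. Let $\mathcal U_\infty$ be the set of smooth ones, with the $C^\infty$ topology. Both are locally closed subsets of complete metric spaces. They are therefore Baire spaces, and the complement of a meagre subset is dense.

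\begin{theo}\label{main}
Let $n\ge3$ and $\alpha\in(0,1)$, and let the anisotropies $\varphi_i$ and the mobilities $\beta_i$ be arbitrary.
\begin{enumerate}
\item[(i)] Every admissible cluster with $\mm>0$ is the initial datum of a geometric solution. For as long as it remains stable, this solution is unique and, for positive times, smooth, up to reparametrization.
\item[(ii)] The clusters in $\mathcal U_\alpha$ from which a geometric solution of class $\CC^{2+\alpha}$ starts, on some time interval, form a meagre subset of $\mathcal U_\alpha$.
\item[(iii)] Let $n=3$. The clusters in $\mathcal U_\infty$ from which a geometric solution starts, on some time interval and with some H\"older exponent, form a meagre subset of $\mathcal U_\infty$.
\end{enumerate}
In particular, there are a smooth elliptic norm $\varphi$ on $\R^3$ and a smooth embedded admissible double bubble for which the flow with $\varphi_1=\varphi_2=\varphi_3=\varphi$ has no geometric solution on any time interval.
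\end{theo}

\begin{proof}
Statement (i) is Theorem \ref{teo:GEO}.

For (ii), fix Riemannian metrics on the $\Sigma^i$. For an integer $m\ge2$ let $\mathcal F_m$ be the set of $X_0\in\mathcal U_\alpha$ which have a solution on $[0,1/m]$ with
\[
\|X\|_{2+\alpha}\le m,\qquad |DX^i\,\tau|\ge\frac{|\tau|}m\ \text{ for all tangent vectors }\tau,\qquad \sum_{i<j}|\nu^i\wedge\nu^j|^2\ge\frac1m\ \text{ on }\Gamma .
\]
Every datum which has a solution belongs to some $\mathcal F_m$. Each $\mathcal F_m$ is closed, by the Arzel\`a--Ascoli theorem.

Suppose that $X_0$ is an interior point of $\mathcal F_m$. With $\eps_\lambda=\delta\lambda^{-2-\alpha}$ we have $\|X_0^\lambda-X_0\|_{C^{2,\alpha}}\le C\delta$. So for small $\delta$ and all large $\lambda$ the cluster $X_0^\lambda$ lies in $\mathcal F_m$. This contradicts Proposition \ref{pro:non}(a). Hence $\mathcal F_m$ is nowhere dense.

For (iii), define $\mathcal F_m\subset\mathcal U_\infty$ in the same way, with the exponent $\alpha=1/m$. These sets are closed, and they cover all data which have a solution with some H\"older exponent. Suppose that $X_0$ is an interior point of $\mathcal F_m$. Then there is $j\ge2$ such that $\mathcal F_m$ contains all elements of $\mathcal U_\infty$ which are close enough to $X_0$ in $C^j$. With $\eps_\lambda=\lambda^{-j-1}$, the clusters $X_0^\lambda$ are smooth and converge to $X_0$ in $C^j$. This contradicts Proposition \ref{pro:non}(b).

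The last assertion follows from (iii) and Proposition \ref{example}, since the double bubble constructed there remains embedded under small perturbations.
\end{proof}

\appendix

\section{Examples of unstable junctions}

\begin{prop}\label{example}
For small $\eps>0$ consider the norm
\[
\varphi(x)=(x_1^6+x_2^6+x_3^6)^{1/6}+\eps|x|
\]
on $\R^3$, and let $\varphi_i=\varphi$ for $i=1,2,3$. For any mobilities there is a smooth embedded double bubble which is admissible and unstable.
\end{prop}

\begin{proof}
The function $\varphi$ is an anisotropy for every $\eps>0$. Consider the flat junction along $\tau=(1,1,1)/\sqrt3$ whose normals $\nu^i$ are the cyclic permutations of $(2,-1,-1)/\sqrt6$.

We first compute with $\eps=0$, and write $b=66^{-5/6}$. Then $\xi^1=b\,(32,-1,-1)$, so that $\zeta=30\,b\,(1,1,1)$. Thus \eqref{HC} holds, and $|\zeta|^2=2700\,b^2$. Moreover
\[
A_1=5\sqrt6\,b\,\Big(\operatorname{diag}(16,1,1)-\frac1{66}\,(32,-1,-1)\otimes(32,-1,-1)\Big).
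\]
In the orthonormal basis $(0,1,-1)/\sqrt2$, $\tau$ of $(\nu^1)^\perp$, the matrix in parentheses is $\operatorname{diag}(1,16/11)$. By symmetry, $1/K_i=2400\,b^2/11$ for all $i$. Since $|\nu^i\wedge\nu^j|^2=3/4$, we get
\[
\mathcal D(\tau)=\Big(\frac{5400}{11}-2700\Big)b^2<0 .
\]
Adding $\eps|x|$ does not change $\zeta$, because $\sum_i\nu^i=0$. So \eqref{HC} and the inequality $\mathcal D(\tau)<0$ persist for small $\eps$.

Next take a standard double bubble, placed so that its tangent cone at a point $y_0\in\Gamma$ is this flat junction. We keep the first surface and adjust the normals of the other two along $\Gamma$.

For $y\in\Gamma$, the map $\nu\mapsto\Pi D\varphi(\nu)$ is a diffeomorphism from the unit circle of $N$ onto a smooth, strictly convex, centrally symmetric curve $\mathcal W$. Its inverse is the Gauss map of $\mathcal W$. Let $\eta^1=\Pi\xi^1$. Condition \eqref{HC} asks for $\eta^2,\eta^3\in\mathcal W$ with $\eta^1+\eta^2+\eta^3=0$, that is, for
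\[
\eta^2\in\mathcal W\cap(\mathcal W-\eta^1).
\]
These two curves bound distinct translates of a strictly convex body, with overlapping interiors. So they meet in exactly two points, which correspond to exchanging $\eta^2$ and $\eta^3$. They meet transversally. Otherwise $\eta^2$ and $\eta^2+\eta^1$ would be antipodal points of $\mathcal W$, which gives the impossible relation $\eta^1=-2\eta^2$.

Fixing the cyclic order, we obtain smooth normals $\nu^2,\nu^3$ along $\Gamma$ which satisfy \eqref{HC}. The three normals are distinct, and at $y_0$ they are the given ones. Bend the second and third surfaces in a thin neighbourhood of $\Gamma$ so that they have these normals. The cyclic order is preserved, so the cluster stays embedded.

Finally, add to each surface a normal displacement which equals $s^2h_i(y)$ near $\Gamma$, where $s$ is the distance from $\Gamma$ in that surface, and which is supported in a very thin collar. Along $\Gamma$ this preserves the normals and changes $\kappa^i$ by $2(A_ie^i\cdot e^i)h_i$. We choose $h_i$ so that $\kappa^i=0$ on $\Gamma$. The cluster is then admissible, with $V=0$.
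\end{proof}

\begin{rem}\rm
With unequal surface tensions, an arbitrarily weak anisotropy can make a flat junction unstable. Take
\[
\varphi_1=\varphi_2=|\cdot|,\qquad \varphi_3(x)=2\cos\delta\,\sqrt{|x|^2+2\eps x_1x_3},\qquad 0<\eps<1,
\]
with $\nu^{1,2}=(-\cos\delta,\pm\sin\delta,0)$ and $\nu^3=(1,0,0)$. Then $\zeta=(0,0,2\eps\cos\delta)$, so \eqref{HC} holds. The right-hand side of \eqref{crit3} is $O(\delta^2)$. Hence the junction is unstable when $\delta$ is small compared with $\eps$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BM} J.~M. Ball and J.~E. Marsden, Quasiconvexity at the boundary, positivity of the second variation and elastic stability. \emph{Arch. Ration. Mech. Anal.} 86 (1984).

\bibitem{BGN} J.~W. Barrett, H. Garcke and R. N\"urnberg, Parametric approximation of surface clusters driven by isotropic and anisotropic surface energies. \emph{Interfaces Free Bound.} 12 (2010).

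\bibitem{BR} L. Bronsard and F. Reitich, On three-phase boundary motion and the singular limit of a vector-valued Ginzburg--Landau equation. \emph{Arch. Ration. Mech. Anal.} 124 (1993).

\bibitem{DGK} D. Depner, H. Garcke and Y. Kohsaka, Mean curvature flow with triple junctions in higher space dimensions. \emph{Arch. Ration. Mech. Anal.} 211 (2014); arXiv:1207.2351.

\bibitem{Fr} A. Freire, Mean curvature motion of triple junctions of graphs in two dimensions. \emph{Comm. Partial Differential Equations} 35 (2010).

\bibitem{HBRK} H. Hallberg, V.~V. Bulatov, B.~W. Reed and M. Kumar, Frustrated junctions in interfacial networks. arXiv:2609.29030.

\bibitem{HL} S. Hensel and T. Laux, Weak-strong uniqueness for the mean curvature flow of double bubbles. arXiv:2108.01733.

\bibitem{Her} C. Herring, Surface tension as a motivation for sintering. In \emph{The Physics of Powder Metallurgy}, McGraw-Hill, 1951.

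\bibitem{HC} D.~W. Hoffman and J.~W. Cahn, A vector thermodynamics for anisotropic surfaces I. Fundamentals and application to plane surface junctions. \emph{Surface Sci.} 31 (1972).

\bibitem{KNP} H. Kr\"oner, M. Novaga and P. Pozzi, Anisotropic curvature flow of immersed networks. arXiv:2012.02490.

\bibitem{MNPS} C. Mantegazza, M. Novaga, A. Pluda and F. Schulze, Evolution of networks with multiple junctions. arXiv:1611.08254.

\bibitem{MNT} C. Mantegazza, M. Novaga and V.~M. Tortorelli, Motion by curvature of planar networks. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 3 (2004).

\bibitem{Me} G. M\'etivier, Remarks on the well-posedness of the nonlinear Cauchy problem. \emph{Contemp. Math.} 368 (2005).

\bibitem{SW} F. Schulze and B. White, A local regularity theorem for mean curvature flow with triple edges. \emph{J. Reine Angew. Math.} 758 (2020); arXiv:1605.06592.

\bibitem{Se} J. Serra, Regularity for fully nonlinear nonlocal parabolic equations with rough kernels. \emph{Calc. Var. Partial Differential Equations} 54 (2015).

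\bibitem{Si} L. Simon, Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations} 5 (1997).

\bibitem{SS} H.~C. Simpson and S.~J. Spector, On the positivity of the second variation in finite elasticity. \emph{Arch. Ration. Mech. Anal.} 98 (1987).

\bibitem{Sol} V.~A. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form. \emph{Proc. Steklov Inst. Math.} 83 (1965).

\end{thebibliography}

\end{document}
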